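\documentclass[11pt,a4paper]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\BR}{\mathcal B}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\dd}{\mathrm d}
\newcommand{\vt}{\widetilde v}

\begin{document}
\begin{center}
{\Large\bfseries A symmetry origin for resonant dark matter\\ in $B\to$ invisible decays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The aligned $U(1)'$ model explains the Belle II excess in $B^+\to K^+E_{\rm miss}$ with a $2.1\GeV$ vector. To evade dimuon searches and obtain dark matter, it uses a dark fermion of large charge, a fermion mass chosen close to $M_{Z'}/2$, and a boundary condition on the kinetic mixing. We show that an embedding in $SU(2)'$ removes all three inputs. The two additional gauge bosons are the dark matter, and a scalar quintet places them at the $Z'$ threshold. We find that scalar loops alone push the $Z'$ below this threshold. A single trilinear coupling both selects the required vacuum and opens the invisible decay. The sensitivity of the relic abundance to the parameters falls by an order of magnitude, and the CMB constraint becomes irrelevant. We also derive a one-loop sum rule, valid for any number of singlet top partners, which determines the visible couplings of the $Z'$ from the Belle II rate and the top coupling. An explicit parameter point gives the observed abundance, within an analytic estimate, and $\BR(B^+\to K^+Z'(\mu\mu))\simeq10^{-10}$.
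\end{abstract}

\section{Rare $B$ decays and resonant dark matter}
\label{sec:context}
Because $b\to s\nu\bar\nu$ is strongly suppressed in the Standard Model (SM), even very weakly coupled invisible particles can be seen in $B\to KE_{\rm miss}$. Belle II measures this rate $2.7\sigma$ above the SM prediction~\cite{BelleII}, and the spectrum of the excess points to a two-body decay~\cite{Fit,Gartner}. For a vector $Z'$ coupled to the left-handed current with strength $C_{bs}$, the fits of Refs.~\cite{Fit,BKN} give
\begin{equation}
 M\equiv M_{Z'}\simeq2.1\GeV,\qquad |C_{bs}|\simeq1.4\times10^{-8},\qquad
 \BR(B^+\to K^+Z')\simeq8.6\times10^{-6}.
 \label{eq:input}
\end{equation}
We take these values as input.

Bolton, Kamenik and Novoa-Brunet obtained this coupling in an aligned $U(1)'$ model with a vector-like top partner~\cite{BKN,NB}. Loop-induced mixing makes their $Z'$ decay to muons, so they add a fermion $\psi$ which provides an invisible width and serves as dark matter (DM). Three choices enter:
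\begin{enumerate}
\item The charge of $\psi$ is $12$ times that of the top partner, unless many species are introduced.
\item The kinetic mixing diverges logarithmically and is set to zero at $10^{16}\GeV$.
\item The mass $m_\psi$ must lie between $0.9$ and $1.0\GeV$, although nothing relates it to $M$.
\end{enumerate}
The last choice is delicate. The annihilation rate scales as $e^{-x\epsilon_\psi}$, with $x=m_\psi/T$ and $\epsilon_\psi=M^2/4m_\psi^2-1$. Hence $|\partial\ln\Omega/\partial\ln m_\psi|\gtrsim2x_f\simeq40$, where $x_f$ denotes freeze-out.

We construct a renormalizable completion which needs none of these choices and has no new light fermion. The $Z'$ becomes one of the three gauge bosons of an $SU(2)'$ group. The other two, $W'^\pm$, are electrically neutral and stable. Their charge is fixed by the gauge algebra, and their mass is $m\simeq M/2$ by group theory. The kinetic mixing is finite, and the sensitivity of $\Omega$ to any parameter is at most about $3.5$.

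The tree-level relation $M=2m$ for a scalar quintet was noticed by Chiang, Nomura and Tandean~\cite{CNT}. Nomura, Okada and Yun used it for DM above $100\GeV$, with a triplet expectation value which puts the $Z'$ below threshold~\cite{NOY}. Belle II requires the opposite sign, since the $Z'$ must decay to DM on shell. Obtaining this sign is the main problem solved in Sec.~\ref{sec:model}. Vector-like portals to a dark $SU(2)$ broken by a doublet were studied in Ref.~\cite{FPVDM}. Abelian models connecting the excess with DM include Refs.~\cite{Calibbi,Abri}.

Sections~\ref{sec:sumrule} and \ref{sec:model} contain tree-level and one-loop calculations. The relic abundance in Sec.~\ref{sec:dm} is an asymptotic estimate. All numbers are evaluated from the displayed formulae, without a numerical solution of the Boltzmann equations.

\section{Top partners and the visible $Z'$ couplings}
\label{sec:sumrule}
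We first consider a general heavy sector. It contains Dirac quarks $T_i\sim(\mathbf3,\mathbf1,2/3)$ with masses $M_i\gg m_t$ and arbitrary $Z'$ couplings $g_i$. Symmetry breaking mixes them with the top quark through $-\delta_i\bar T_{iL}t_R+\mathrm{h.c.}$, with $s_i=\delta_i/M_i\ll1$. Apart from a coupling to the electromagnetic current, the low-energy interactions are
\begin{equation}
 \mathcal L=-Z'_\mu\Big[g_t\,\bar t_R\gamma^\mu t_R
 +(C_{bs}\,\bar s_L\gamma^\mu b_L+\mathrm{h.c.})
 +\kappa\sum_f\bar f\gamma^\mu(I_3^fP_L-Q_fs_w^2)f\Big],
 \label{eq:eft}
\end{equation}
where $\kappa$ arises from $Z$-$Z'$ mass mixing.

Since $M\ll m_t$, we may treat the $Z'$ field as constant. To second order in $\delta_i$, integrating out $T_i$ adds $\delta_i^2(\slashed p-g_i\slashed Z')/[M_i^2-(p-g_iZ')^2]$ to the kinetic operator of $t_R$. The term linear in $Z'$ defines the vertex
\begin{equation}
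 \Gamma^\mu=\frac{\partial}{\partial p_\mu}\big[\slashed p\,S(P)\big],\qquad
 S(P)=\sum_i\frac{g_i\delta_i^2}{M_i^2+P},\qquad P=-p^2,
\end{equation}
so that $g_t=S(0)=\sum_ig_is_i^2$. Averaging over the direction of $p$ gives
\begin{equation}
 \Gamma^\mu\to\gamma^\mu\big(S+\tfrac12PS'\big),\qquad
 \slashed p\,\Gamma^\mu\slashed p\to\tfrac12P\gamma^\mu\big(S-PS'\big).
 \label{eq:average}
\end{equation}

The electromagnetic part of the $Z$ current is conserved and produces no mass mixing. The only contribution to $\kappa$ is therefore the loop with the $Z$ attached to $t_L$ and two top-mass insertions,
\begin{equation}
 \kappa=\frac{3y_t^2}{8\pi^2}\int_0^\infty\frac{P\,\dd P}{(P+m_t^2)^2}
 \big(S+\tfrac12PS'\big).
\end{equation}
In Feynman gauge, $C_{bs}$ receives one Goldstone and one $W$ diagram. They involve the second and first average in Eq.~\eqref{eq:average}, respectively:
\begin{equation}
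 C_{bs}=\frac{\lambda_ty_t^2}{32\pi^2}\int_0^\infty
 \frac{P\,\dd P}{(P+m_t^2)^2}\,
 \frac{P(S-PS')+4M_W^2(S+\tfrac12PS')}{P+M_W^2},
\end{equation}
with $\lambda_t=V_{tb}V_{ts}^*$.

Define $L_i=\ln(M_i^2/m_t^2)$. For $M_i\gg m_t$, the weight $P/(P+m_t^2)^2$ integrates $S$ to $\sum_ig_is_i^2(L_i-1)$ and $PS'$ to $-g_t$. The remaining part of $C_{bs}$ is proportional to $3M_W^2/(P+M_W^2)$ and converges with $S=g_t$. Thus
\begin{equation}
 \kappa=\frac{3y_t^2}{8\pi^2}\sum_ig_is_i^2\big(L_i-\tfrac32\big),\qquad
 C_{bs}=\frac{\lambda_ty_t^2}{32\pi^2}\sum_ig_is_i^2(L_i+W),
 \label{eq:matching}
\end{equation}
where $W=3(x_t-1-\ln x_t)/(x_t-1)^2\simeq0.53$ and $x_t=m_t^2/M_W^2$. We use $m_t=163\GeV$, $y_t^2=0.877$ and $|\lambda_t|=0.0418$.

For a single partner, $\kappa$ agrees with the heavy-mass limit of Ref.~\cite{BKN}, and $C_{bs}$ agrees with the approximate expression given there to $2\%$. Related loops appear in Refs.~\cite{KSZ,FLZ}. The logarithms and the function $W$ are also known from axion-like particles~\cite{ALP}.

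The heavy spectrum drops out of one combination of Eqs.~\eqref{eq:matching}:
\begin{equation}
 \kappa=\frac{12\,C_{bs}}{\lambda_t}-\frac{3y_t^2}{8\pi^2}\Big(\frac32+W\Big)g_t .
 \label{eq:sumrule}
\end{equation}
This sum rule holds at one loop, up to powers of $s_i^2$ and $m_t^2/M_i^2$. It shows exactly when the mass mixing is unavoidable. Partners of opposite charge can cancel it, but only at $|g_t|\simeq6\times10^{-5}$.

If instead all $g_i$ have the same sign, then $\kappa\lambda_t/(12C_{bs})=(\bar L-\frac32)/(\bar L+W)$, where $\bar L$ is a weighted mean of the $L_i$. For $M_i\geq1.3\TeV$, Eq.~\eqref{eq:input} then gives
\begin{equation}
 2.3\times10^{-6}\lesssim|\kappa|\lesssim4.0\times10^{-6},\qquad
 \Gamma_{\mu\mu}\geq\frac{M}{12\pi}\Big(\frac\kappa4\Big)^2\gtrsim1.8\times10^{-14}\GeV .
 \label{eq:floor}
\end{equation}
The second bound uses only the axial coupling, so it holds for any kinetic mixing. The model below comes within a factor of $1.5$ of this minimum.

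\section{An aligned $SU(2)'$ model}
\label{sec:model}
We extend the SM by a gauged $SU(2)'$, with coupling $g$ and generators $T^a$, and impose a global $U(1)_X$. The new scalars and vector-like fermions are
\begin{equation}
 \Phi\sim(\mathbf1,\mathbf1,0,\mathbf5)_1,\quad
 \Sigma\sim(\mathbf1,\mathbf1,0,\mathbf9)_2,\quad
 T'\sim(\mathbf3,\mathbf1,\tfrac23,\mathbf5)_1,\quad
 L'\sim(\mathbf1,\mathbf2,-\tfrac12,\mathbf5)_1,
\end{equation}
where the last entry is the $SU(2)'$ representation and the subscript is $X$. The fermions have masses $M_T$ and $M_L$ and are aligned with the third generation:
\begin{equation}
\begin{aligned}
 \mathcal L&\supset-\big[y_T\bar T'_L\Phi\,t_R+y_L\bar L'_R\Phi\,\ell_{3L}+\mathrm{h.c.}\big]-V,\\
 V&=-m_\Phi^2|\Phi|^2+\lambda|\Phi|^4+M_\Sigma^2|\Sigma|^2
 -\mu\big[\Sigma^\dagger\mathcal P(\Phi\otimes\Phi)+\mathrm{h.c.}\big]
 +\lambda'|\Phi|^2|H|^2 .
\end{aligned}
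\label{eq:model}
\end{equation}
Here $\mathcal P$ is the orthogonal projector onto isospin $4$.

For $\mu=g=0$, this Lagrangian has a $U(5)\times U(9)$ symmetry. Omitted quartics which respect it mainly shift $M_\Sigma$. Those which break it are generated only through $\mu$ and $g$, so it is technically natural to neglect them. We also drop the small portal coupling $\lambda'$ until Sec.~\ref{sec:constraints}.

\subsection{Vacuum and gauge-boson masses}
Minimizing over $\Sigma$ gives $\Sigma=\mu\mathcal P(\Phi\otimes\Phi)/M_\Sigma^2$ and
\begin{equation}
 V=-m_\Phi^2|\Phi|^2+(\lambda-\eta)|\Phi|^4
 +\eta\big[|\Phi|^4-|\mathcal P(\Phi\otimes\Phi)|^2\big],\qquad
 \eta=\frac{\mu^2}{M_\Sigma^2}<\lambda .
 \label{eq:potential}
\end{equation}
The bracket is non-negative and vanishes only if $\Phi\otimes\Phi$ has pure isospin $4$.

On such a state $T^a\otimes T^a=4$, so $|\Phi^\dagger\vec T\Phi|=2|\Phi|^2$. This forces $\Phi$ to have maximal weight along some axis. Conversely, a state of maximal weight makes the bracket vanish. Labelling components by $T^3$, the global minimum is therefore
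\begin{equation}
 \langle\Phi_2\rangle=\frac{\vt}{\sqrt2},\qquad
 \langle\Sigma_4\rangle=\frac{v_\Sigma}{\sqrt2},\qquad
 v_\Sigma=\frac{\mu\vt^2}{\sqrt2M_\Sigma^2},
\end{equation}
up to a gauge transformation. The charge $T^3-2X$ remains unbroken. The $W'^\pm$ carry one unit of it and are stable.

A maximal-weight expectation value $v_j/\sqrt2$ of isospin $j$ contributes $j^2g^2v_j^2$ to $M^2$ and $jg^2v_j^2/2$ to $m^2$. Hence
\begin{equation}
 M^2=4g^2(\vt^2+4v_\Sigma^2),\qquad m^2=g^2(\vt^2+2v_\Sigma^2),\qquad
 \epsilon\equiv\frac{M^2}{4m^2}-1=\frac{2v_\Sigma^2}{\vt^2+2v_\Sigma^2}.
 \label{eq:tree}
\end{equation}
The detuning $\epsilon$ is positive for every $\mu\neq0$, and it is small whenever $\Sigma$ is heavy. The mechanism is the one by which a type-II seesaw triplet raises $M_Z/M_W$.

The component $\Phi_2$ contains a radial mode $\phi$, with $m_\phi^2\simeq2(\lambda-\eta)\vt^2$. Expanding the bracket in Eq.~\eqref{eq:potential} gives the other masses, for $v_\Sigma\ll\vt$:
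\begin{equation}
 m_k^2=\eta\vt^2\big(1-2|\langle2,2;2,k|4,2+k\rangle|^2\big)
 =\eta\vt^2\Big(0,\ \frac47,\ \frac67,\ \frac{34}{35}\Big),\qquad k=1,0,-1,-2 .
 \label{eq:scalars}
\end{equation}
The field $\Phi_1$ is eaten. For the parameters used below, the others decay through $\Phi_{-2}\to\Phi_{-1}W'$, $\Phi_{-1}\to\Phi_0W'$ and $\Phi_0\to W'W'$.

\subsection{Radiative detuning}
One might hope to omit $\Sigma$ and let loops open the decay. To test this, consider a single multiplet of isospin $j$, with any $SU(2)'\times U(1)_X$ invariant potential and a maximal-weight vacuum. We work at leading order in $g^2$, so that the vector is a constant background $A_\mu$.

Suppose that $A_\mu$ connects two complex scalars of squared masses $a$ and $b$ with strength $c$. In $d$ Euclidean dimensions, the seagull and bubble diagrams shift its squared mass by
\begin{equation}
 c^2\!\int\!\frac{\dd^dp}{(2\pi)^d}\Big[\frac1{p^2+a}+\frac1{p^2+b}
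 -\frac{4p^2/d}{(p^2+a)(p^2+b)}\Big]=\frac{c^2F(a,b)}{32\pi^2}.
\end{equation}
Here
\begin{equation}
 F(a,b)=a+b-\frac{2ab}{a-b}\ln\frac ab\ \geq\ (\sqrt a-\sqrt b)^2
\end{equation}
is the function familiar from the $\rho$ parameter~\cite{EJV}. The same expression holds for a real vector connecting two real scalars. Tadpoles rescale $M$ and $m$ equally.

Since $F(a,a)=0$, the $Z'$ receives a shift only from $\phi$ and its Goldstone partner, with $c=jg$. This gives $\delta M^2/M^2=m_\phi^2/(32\pi^2\vt^2)$.

The $W'$ connects $\Phi_k$ to $\Phi_{k+1}$ with $c^2=g^2(j-k)(j+k+1)/2$. In the link $k=j-1$, half of the weight belongs to $\phi$ and half to its massless partner. This link gives $\delta m^2/m^2=m_\phi^2/(32\pi^2\vt^2)$ and cancels the $Z'$ shift. The remaining links give
\begin{equation}
 \delta\ln\frac{M^2}{m^2}=-\frac1{32\pi^2j\,\vt^2}\sum_{k=-j}^{j-2}
 (j-k)(j+k+1)\,F(m_k^2,m_{k+1}^2)\ \leq\ 0,\qquad m_{j-1}=0 .
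 \label{eq:loop}
\end{equation}
Thus, for a quintet alone, scalar loops can only close $Z'\to W'W'$, whatever the quartic couplings.

With the spectrum in Eq.~\eqref{eq:scalars}, the sum equals $2\times1.84\,\eta\vt^2$. Adding the tree-level term,
\begin{equation}
 \epsilon\simeq\frac{\mu^2}{M_\Sigma^2}\Big(\frac{\vt^2}{M_\Sigma^2}-\frac{1.84}{32\pi^2}\Big).
 \label{eq:detuning}
\end{equation}
The decay is open for $M_\Sigma\lesssim13\,\vt$. Both terms are proportional to the same symmetry-breaking parameter $\mu^2$, so a small $\epsilon$ requires no cancellation. Gauge and fermion loops are of order $g^2/16\pi^2$ and $3y_T^4\vt^2/(32\pi^2M_T^2)$, times logarithms. They are at most a few per cent of the value of $\epsilon$ needed below.

\subsection{$Z'$ decays}
Only the $T^3=2$ partners mix with SM fermions. The top quark and $\nu_\tau$ acquire the couplings
\begin{equation}
 g_t=g\,\frac{y_T^2\vt^2}{M_T^2},\qquad g_\nu=g\,\frac{y_L^2\vt^2}{M_L^2},
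\end{equation}
and $C_{bs}$ and $\kappa$ follow from Eq.~\eqref{eq:matching}. The channel $Z'\to\tau^+\tau^-$ is kinematically closed.

Gauge invariance forbids tree-level kinetic mixing, and its divergence cancels because $\mathrm{Tr}\,T^3=0$. Summing the vacuum polarization over mass eigenstates leaves a coupling to the electromagnetic current of size
\begin{equation}
 e\epsilon_A\simeq\frac{e^2}{12\pi^2}\Big[g_t\Big(\ln\frac{M_T^2}{m_t^2}-2\Big)
 -\frac{g_\nu}2\Big(\ln\frac{M_L^2}{m_\tau^2}-2\Big)\Big].
\end{equation}
Each term is about $2\%$ of $\kappa$ for our parameters, and we neglect both. The widths are then
\begin{equation}
\begin{aligned}
 \Gamma_\SM&=\frac M{24\pi}\Big[\Big(g_\nu+\frac\kappa2\Big)^2+2.45\,\kappa^2\Big],\qquad
 \Gamma_{\mu\mu}=0.126\,\frac{M\kappa^2}{24\pi},\\
 \Gamma_{\rm inv}&=\frac{g^2M\beta^3}{192\pi}\,\frac{M^4}{m^4}
 \Big(1+20\frac{m^2}{M^2}+12\frac{m^4}{M^4}\Big)
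 \simeq\frac{9g^2M}{16\pi}\,\epsilon^{3/2}.
\end{aligned}
\label{eq:widths}
\end{equation}
Here $\Gamma_{\rm inv}$ is the standard Yang-Mills width into $W'^+W'^-$, with $\beta^2=1-4m^2/M^2$. The coefficient $2.45$ sums the squared chiral couplings of $\nu_{e,\mu}$, $e$, $\mu$, $u$, $d$ and $s$, with a $10\%$ QCD correction for the quarks.

As a benchmark we choose
\begin{equation}
\begin{gathered}
 g=3\times10^{-3},\qquad \vt=347\GeV,\qquad m_\phi=350\GeV,\qquad M_\Sigma=1.2\TeV,\\
 \mu=360\GeV,\qquad M_T=M_L=3\TeV,\qquad y_T=0.69,\qquad y_L=0.50 .
\end{gathered}
\label{eq:benchmark}
\end{equation}
This reproduces Eq.~\eqref{eq:input} and gives
\begin{equation}
\begin{gathered}
 \epsilon=7.0\times10^{-3},\quad m=1.046\GeV,\quad g_t=1.9\times10^{-5},\quad
 g_\nu=1.0\times10^{-5},\quad\kappa=2.75\times10^{-6},\\
 \Gamma_{\rm inv}=2.0\times10^{-9}\GeV,\qquad
 \Gamma_\SM=4.1\times10^{-12}\GeV,\qquad
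 \Gamma_{\mu\mu}=2.7\times10^{-14}\GeV .
\end{gathered}
\end{equation}
The $Z'$ decays to DM in $99.8\%$ of cases, and
\begin{equation}
 \BR(B^+\to K^+Z')\,\BR(Z'\to\mu\mu)\simeq1.2\times10^{-10}
 \Big(\frac{3\times10^{-3}}g\Big)^2\Big(\frac{7\times10^{-3}}\epsilon\Big)^{3/2}.
 \label{eq:dimuon}
\end{equation}
This lies below $2\times10^{-10}$, the strongest limit which LHCb obtains at any mass or lifetime~\cite{LHCb}. The large charge ratio is unnecessary because the muon coupling no longer contains a term of order $e^2g\ln\Lambda$.

\section{Resonant vector dark matter}
\label{sec:dm}
So close to the pole, the DM does not share the temperature $T$ of the plasma~\cite{Duch,Binder}. Elastic scattering on light fermions with chiral couplings $g_f$ relaxes its momentum at a rate $\gamma\simeq2.5\,g^2\sum_fg_f^2\,T^6/(mM^4)$, where $\sum_fg_f^2\leq24\pi\Gamma_\SM/M$. At freeze-out this gives $\gamma/H\lesssim3\times10^{-3}$, which we neglect.

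We describe the DM by a Maxwell distribution with its own temperature $\theta$, and define $\Delta=M-2m\simeq m\epsilon$ and $u=\Delta/\theta$. Each resonant self-scattering exchanges an energy of order $\Delta$. It therefore restores the distribution faster than annihilation distorts it, by a factor of order $\min(u,1)\,\Gamma_{\rm inv}/\Gamma_\SM$. This factor exceeds about $40$ at the benchmark.

B\'elanger et al.~\cite{Belanger} studied this regime, including the heating caused by annihilation. The exponent $4/5$ found below is implicit in their results. We derive the normalization needed for our model.

Let $n$ be the density of each $W'$ species and $Y=n/s$. Since $\Gamma_{\rm inv}\gg\Gamma_\SM$, the $Z'$ is in equilibrium with DM pairs:
\begin{equation}
 n_Z=\frac{n^2}3\Big(\frac{4\pi}{m\theta}\Big)^{3/2}e^{-u}.
\end{equation}
Each decay into SM states removes one pair and a mean kinetic energy $\Delta+3\theta/2$. With primes denoting $\dd/\dd\ln a$,
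\begin{equation}
\begin{aligned}
 Y'&=-\frac{\Gamma_\SM}H\big(Y_Z-Y_Z^{\rm eq}\big),\\
 (Y\theta)'+2Y\theta&=-\frac{\Gamma_\SM}H\Big[Y_Z\Big(\frac\Delta3+\frac\theta2\Big)
 -Y_Z^{\rm eq}\Big(\frac\Delta3+\frac T2\Big)\Big].
\end{aligned}
\label{eq:boltzmann}
\end{equation}
We solve these equations for $x_f\gg1$ and $\epsilon x_f\ll1$, with $x=m/T$. The evolution has three stages.

\paragraph{Departure from equilibrium.}
Define $x_f$ by $\Gamma_\SM Y_Z^{\rm eq}/(HY^{\rm eq})=x_f$, and let $Y_f=Y^{\rm eq}(x_f)$. At the benchmark, with $g_{*f}=14.5$ plasma degrees of freedom, $x_f=19.7$ and $Y_f=7.3\times10^{-9}$.

This stage lasts for a change in $x$ of order one, so the redshift can be neglected. In the variables $z=Y^{\rm eq}/Y_f$, $N=Y/Y_f$ and $t=\theta/T_f$, Eqs.~\eqref{eq:boltzmann} become
\begin{equation}
 z\frac{\dd N}{\dd z}=N^2t^{-3/2}-z^2,\qquad
 2z\frac{\dd(Nt)}{\dd z}=N^2t^{-1/2}-z^2,
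\end{equation}
and they imply $\dd(t\sqrt N)/\dd z=z(t-1)/(2\sqrt N)$.

At large $z$ the derivatives of $N$ and $Nt$ tend to one. This gives $t\simeq(z+2)/(z+1)$ and $N^2\simeq z(z+2)^{3/2}(z+1)^{-1/2}$, so that $t\sqrt N\simeq2.3$ at $z=2$. Inserting these expressions in the equation for $t\sqrt N$ gives a further decrease of $0.3$ as $z\to0$. Thus $t\sqrt N\to2.0$. An error of $20\%$ in this constant changes the final abundance by only $8\%$.

\paragraph{Heating by annihilation.}
Once inverse decays stop, the depletion rate $w=-Y'/Y$ obeys
\begin{equation}
 w=\frac{A\,Y}{\epsilon^{3/2}x}\,u^{3/2}e^{-u},\qquad
 \frac{u'}u=2-wh,\qquad h=\frac12-\frac u3,
 \label{eq:late}
\end{equation}
where
\begin{equation}
 A=\sqrt{\frac{\pi g_*}{45}}\,\frac{(4\pi)^{3/2}M_{\rm Pl}\Gamma_\SM}{3m^2}.
\end{equation}
We use the late-time value $g_*=10.8$, which gives $A=5.9\times10^8$.

For $u\ll1$, Eq.~\eqref{eq:late} conserves $\theta a^2\sqrt Y$. Matching to the first stage gives
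\begin{equation}
 \mathcal I\equiv\frac\theta m\,x^2\sqrt Y\simeq2.0\,x_f\sqrt{Y_f}\,
 \Big(\frac{g_*}{g_{*f}}\Big)^{2/3}=2.8\times10^{-3}.
\end{equation}
In the same limit $w'=w(2-7w/4)$, so $w$ is attracted to $8/7$. Eliminating $x$ between $w=8/7$ and $u=\epsilon x^2\sqrt Y/\mathcal I$ yields
\begin{equation}
 Yu^{4/5}=\Big(\frac{64\,\mathcal I}{49}\Big)^{2/5}\Big(\frac\epsilon A\Big)^{4/5}.
 \label{eq:attractor}
\end{equation}

\paragraph{End of annihilation.}
For general $u$, set $p=-\dd\ln Y/\dd\ln u=w/(2-wh)$. Differentiating the first relation in Eq.~\eqref{eq:late} gives an equation with no free parameters,
\begin{equation}
 \frac{\dd\ln p}{\dd\ln u}=(1+ph)\Big[1-u-p\Big(\frac54-\frac u6\Big)\Big]-\frac{pu}3 .
\end{equation}
Its regular solution starts as $p=\frac45(1-bu+\dots)$, with $b=37/60$. The function $p=\frac45e^{-bu}$ satisfies the equation to $5\%$ at $u=1$ and to $13\%$ at $u=3$. Beyond that point, $Y$ falls by only another $5\%$. Integrating this approximation, the final yield is the right-hand side of Eq.~\eqref{eq:attractor} times $(be^{\gamma_E})^{4/5}=1.08$.

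At the benchmark $Y_\infty\simeq2.1\times10^{-10}$. Using $\Omega h^2=2.75\times10^8\,(2m/\mathrm{GeV})\,Y_\infty$ and $Y_f\propto1/\Gamma_\SM$, we obtain, up to logarithms,
\begin{equation}
 \Omega h^2\simeq0.12\,\Big(\frac\epsilon{7\times10^{-3}}\Big)^{4/5}\,
 \frac{4.1\times10^{-12}\GeV}{\Gamma_\SM}.
 \label{eq:relic}
\end{equation}
We estimate an uncertainty of about $30\%$ from the neglected terms in $1/x_f$ and $\epsilon x_f$.

As a check, we use the instantaneous-decoupling prescription of Ref.~\cite{Belanger}, taking the end of heating to be the time at which $u=1$. It gives $\Omega h^2\simeq0.08$, consistent with its stated accuracy of a factor of two. An error of this size would not affect the viability of the model. It is absorbed by changing $y_L$ by about $25\%$ or less, which leaves Eq.~\eqref{eq:dimuon} unchanged.

Equations~\eqref{eq:detuning}, \eqref{eq:widths} and \eqref{eq:relic} give
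\begin{equation}
 \Big|\frac{\partial\ln\Omega}{\partial\ln(\mu,\,M_\Sigma,\,y_L,\,y_T)}\Big|
 \simeq(1.6,\ 3.3,\ 3.1,\ 0.9).
\end{equation}
The sensitivities to $M_L$ and $M_T$ are similar to those to $y_L$ and $y_T$. The dependence on $g$ and $\vt$ is weaker, since they rescale $M$ and $m$ together. These values replace the sensitivity of at least $40$ in the $U(1)'$ model.

\section{Further constraints}
\label{sec:constraints}
Annihilation must end before neutron freeze-out, since injected mesons convert protons into neutrons~\cite{Omar}. At the benchmark, Eq.~\eqref{eq:late} gives $u=1$ at $T\simeq8\MeV$ and $u=3$ at $T\simeq5\MeV$. Afterwards $u\propto T^{-2}$, so that $e^{-u}\sim10^{-8}$ by $T=2\MeV$.

This requirement is the reason for including $L'$. For $y_L=0$, Belle II alone fixes $\Gamma_\SM\simeq6\times10^{-13}\GeV$, and Eq.~\eqref{eq:relic} is satisfied at $\epsilon\simeq6\times10^{-4}$. However, mostly hadronic annihilation then continues to $T\simeq1\MeV$. We do not claim that this more economical case is viable.

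At late times the annihilation is $p$-wave. For $v_{\rm rel}^2\ll\epsilon$, the Breit-Wigner tail gives
\begin{equation}
 \sigma v_{\rm rel}=\frac{3g^2\Gamma_\SM}{16m^3\epsilon^2}\,v_{\rm rel}^2
 \simeq1.5\times10^{-30}\,v_{\rm rel}^2\ \mathrm{cm^3\,s^{-1}} .
\end{equation}
For $v_{\rm rel}\lesssim10^{-3}$, this is at least eight orders of magnitude below the Planck limit $p_{\rm ann}<3.2\times10^{-28}\,\mathrm{cm^3\,s^{-1}\,GeV^{-1}}$~\cite{Planck}. The $s$-wave contribution from Higgs mixing is negligible.

The cross section for scattering on neutrons is $\mu_n^2g^2\kappa^2/(16\pi M^4)\simeq7\times10^{-48}\,\mathrm{cm}^2$, where $\mu_n$ is the reduced mass. This is far below present sensitivity at $1\GeV$. The electron coupling corresponds to a kinetic mixing of $2\times10^{-6}$, compared with a monophoton limit of about $10^{-3}$~\cite{BaBar}.

The left-handed top mixing angle is $3\times10^{-3}$, which leaves electroweak observables essentially unchanged. We have not recast the direct searches for the partners, and have instead placed them at about twice the mass excluded for a single top partner.

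The portal coupling induces Higgs decays to the three longitudinal dark bosons, while the scalars in Eq.~\eqref{eq:scalars} are heavier than $m_h/2$. The contact and $\phi$-exchange amplitudes combine to give
\begin{equation}
 \Gamma(h\to\mathrm{inv})=\frac{3\lambda'^2v^2}{32\pi m_h}
 \Big(\frac{m_h^2}{m_\phi^2-m_h^2}\Big)^2 .
\end{equation}
The limit $\BR(h\to\mathrm{inv})<0.107$~\cite{ATLAS} requires $|\lambda'|\lesssim0.04$. This is comparable to the radiative change per $e$-fold, $3y_t^2y_T^2/4\pi^2\simeq0.03$. We treat $\lambda'$ as a free TeV-scale parameter satisfying this bound. It cannot be set to zero at $10^{16}\GeV$ as in Ref.~\cite{BKN}.

\section{Conclusions}
The coincidence between the Belle II missing mass and twice the DM mass can follow from a gauge symmetry. In the aligned $SU(2)'$ model, the partners of the $Z'$ provide both its invisible width and the DM, with $m$ within one per cent of $M/2$. Scalar loops detune this relation in the wrong direction. One trilinear coupling corrects the sign and also selects the vacuum. The dark fermion, its large charge, its adjusted mass and the boundary condition on kinetic mixing are no longer needed.

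The cost is a global $U(1)_X$, larger heavy multiplets, a lepton partner and a small Higgs portal. The model does not address the scalar hierarchy problem, and its relic abundance has been estimated rather than computed numerically.

For any singlet top-partner sector, the sum rule in Eq.~\eqref{eq:sumrule} relates the visible $Z'$ couplings to the Belle II rate. For charges of equal sign it implies $\Gamma_{\mu\mu}\gtrsim1.8\times10^{-14}\GeV$. A narrow dimuon peak at $2.1\GeV$, with a branching fraction near $10^{-10}$ at our benchmark, is the most direct further test of the model.

\end{document}
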